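\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\FB}{\FF^{\times}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\Out}{{\mathrm{Out}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Lie}{{\mathrm{Lie}}}
\newcommand{\SSS}{{\mathsf S}}
\newcommand{\AAA}{{\mathsf A}}
\newcommand{\EC}{{\mathcal E}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}

\begin{document}
\title[Semi-invariants in positive characteristic]
{Semi-invariants and Thompson's Problem in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $G$ be a finite subgroup of $GL(V)$, where $V=\FF^{n}$ and $\FF$ is an algebraically closed
field. A {\it semi-invariant} of degree $k\geq 1$ is a nonzero element of $\Sym^{k}(V)$ that spans a
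$G$-stable line. Geometrically, it defines a $G$-stable hypersurface of degree $k$ in the projective
space of $V^{*}$. Write $d(G,V)$ for the least degree of a semi-invariant. In characteristic $0$,
Thompson \cite{Th} proved that $d(G,V)\leq 4n^{2}$ and conjectured a linear bound. Tiep \cite{T2}
proved this conjecture, which in turn bounds Tian's $\alpha$-invariant of $G$.

Now suppose that $\FF$ has characteristic $p>0$. By the Fong--Swan theorem, both bounds remain true
for $p$-solvable groups. In general they fail, since Dickson's theorem \cite{D} gives
$d(G,V)\geq q^{n-1}$ for $G=SL_{n}(q)$ and $q=p^{f}\geq 4$. Koll\'ar and Tiep \cite{KT} have studied
the first occurrence of a simple module in $\Sym(V)$ over an arbitrary field, and bound its degree by
$|G|$. If no composition factor of $G$ is of Lie type in characteristic $p$, then the modular
versions of Jordan's theorem \cite{C}, \cite{LP} bound $d(G,V)$ by a function of $n$, but this
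function has factorial growth. The problem is whether a polynomial bound holds for these groups, as
it does in characteristic $0$. We know of no earlier bound of this kind. Our main result gives one,
with an exponent arbitrarily close to that of Thompson's theorem.

Let $\Lie(p)$ be the class of finite simple groups that are isomorphic to a group of Lie type in
characteristic $p$.

\begin{theor}\label{main}
For each $\eps>0$ there is a constant $C_{\eps}$ with the following property. Let $\FF$ be
algebraically closed of characteristic $p>0$, let $V=\FF^{n}$, and let $G<GL(V)$ be a finite group
with no composition factor in $\Lie(p)$. Then $G$ has a semi-invariant of degree at most
$C_{\eps}n^{2+\eps}$.
\end{theor}

The constant does not depend on $p$. To state a result for all finite groups, let $b(S)$ be the
number of Sylow $p$-subgroups of $S\in\Lie(p)$, that is, the index of a Borel subgroup. Let $b(G)$ be
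the product of the numbers $b(S)$ over the composition factors $S\in\Lie(p)$ of $G$, counted with
multiplicity.

\begin{theor}\label{general}
For each $\eps>0$ there is a constant $C_{\eps}$ such that
$$d(G,V)\leq C_{\eps}\cdot b(G)\cdot n^{2+\eps}$$
for every algebraically closed field $\FF$ of characteristic $p>0$ and every finite subgroup $G$ of
$GL(V)$, $V=\FF^{n}$.
\end{theor}

The exponent of $b(G)$ is optimal, because $d(G,V)=q+1=b(G)$ for $G=SL_{2}(q)$, $q=p^{f}\geq4$, acting
on its natural module. We also obtain a bound in terms of a Sylow $p$-subgroup, in the manner of
Brauer and Feit \cite{BF}:

\begin{corol}\label{sylow}
For each $\eps>0$ there is a constant $C'_{\eps}$ such that, in the notation of Theorem
\ref{general}, $d(G,V)\leq C'_{\eps}\cdot|G|_{p}^{1+\eps}\cdot n^{2+\eps}$.
\end{corol}

The exponent of $n$ in Theorem \ref{main} cannot be less than $1$: the monomial group
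$C_{N}\wr C_{n}$, with $N>n$ prime to $p$, has $d(G,V)=n$. We do not determine the optimal exponent.
In particular, we leave open whether the linear bound of \cite{T2} holds under the hypothesis of
Theorem \ref{main}.

\medskip
Let us describe the proof. Two tools from characteristic $0$ are missing. Characters no longer detect
submodules. Also, $\Sym^{k}(A)\otimes\Sym^{k}(B)$ is in general only a quotient of
$\Sym^{k}(A\otimes B)$, so semi-invariants of tensor factors need not combine. We therefore work with
semi-invariant {\it tensors} whose image in the symmetric algebra is nonzero. These behave well under
tensor products and tensor induction, and this reduces the primitive case to normalizers of
extraspecial groups and of quasisimple groups. For the former, a suitable tensor comes from a
self-dual code, as in the theory of Clifford groups \cite{NRS}. For the latter, we construct a tensor
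of small degree for a subgroup of small index, and take a norm only at the very end. Here we use a
technique of Guralnick and Tiep \cite[\S\S4, 6]{GT}, who find small submodules of symmetric powers by
decomposing $V$ under a long-root subgroup, or under a $3$-cycle. In the long-root case we iterate
this decomposition along a chain of Levi subgroups. Finally, the reduction to primitive groups can
create new composition factors in $\Lie(p)$, and these are controlled by Proposition \ref{sub}.

\medskip
From now on $\FF$ is algebraically closed of characteristic $p>0$, and $r$ denotes a prime other than
$p$. Modules are nonzero and finite-dimensional over $\FF$. We identify $\FB$ with the scalar
matrices, and call $G\leq GL(V)$ {\it projectively finite} if its image in $PGL(V)$ is finite. The
notation $d(G,V)$ is used for such groups, and also for actions that are not faithful. For
$N\leq GL(W)$, we write $N\wr\SSS_{t}$ for the subgroup of $GL(W^{\otimes t})$ generated by
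$N\otimes\cdots\otimes N$ and the permutations of the factors. The constants implied by $O(\cdot)$
are absolute.

\section{Preliminaries}

\subsection{Basic reductions.}

\begin{lemma}\label{norm}
Let $V$ be a $G$-module, $H\leq G$ a subgroup of finite index, and $U$ an $H$-submodule of $V$. Then
$d(G,V)\leq(G:H)\cdot d(H,U)$.
\end{lemma}

\begin{proof}
Let $f\in\Sym^{k}(U)\subseteq\Sym^{k}(V)$ be a semi-invariant of $H$. The product of the elements
$gf$, over a left transversal of $H$ in $G$, spans a $G$-stable line. It is nonzero because $\Sym(V)$
is a domain.
\end{proof}

The next statement is standard Clifford theory, cf. \cite{A}.

\begin{lemma}\label{red}
Let $\FB\leq G\leq GL(V)$ be projectively finite, with $\dim V>1$. Assume that $V$ is irreducible,
primitive, and tensor indecomposable. Let $M/\FB$ be a minimal normal subgroup of $G/\FB$. Then $M$ is
irreducible on $V$, and one of the following holds.

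{\rm (i)} $M/\FB$ is an elementary abelian $r$-group for some $r\neq p$.

{\rm (ii)} $M/\FB\cong S^{t}$ with $S$ nonabelian simple, and $M/\FB$ has trivial centralizer in
$G/\FB$. Moreover $V=W^{\otimes t}$, $M'=L\otimes\cdots\otimes L$, and
$G\leq N_{GL(W)}(L)\wr\SSS_{t}$, where $L<GL(W)$ is irreducible and quasisimple with $L/Z(L)\cong S$.
\end{lemma}

\begin{proof}
By \cite[Lem. 2.5]{GT}, a non-central normal subgroup of $G$ is irreducible. If $M/\FB$ is abelian of
prime exponent $r$, then the commutators in $M$ are $r$-th roots of unity, not all trivial. So
$r\neq p$. Otherwise $M'$ is an irreducible central product of quasisimple groups
$L_{1},\ldots,L_{t}$, which are permuted transitively by $G$. Hence $V=W_{1}\otimes\cdots\otimes W_{t}$
with $W_{i}$ a simple $L_{i}$-module, and conjugation in $G$ identifies all the pairs $(L_{i},W_{i})$
with one pair $(L,W)$. The normalizer of $M'$ in $GL(V)$ is then $N_{GL(W)}(L)\wr\SSS_{t}$, cf.
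\cite[Cor. 2.7]{GT}. An element that centralizes $M/\FB$ centralizes the perfect group $M'$, and so it
is scalar.
\end{proof}

\subsection{Effective tensors.}
We view $\tau\in V^{\otimes k}$ as a $k$-linear form on $V^{*}$. We call $\tau$ {\it effective} if
$\tau(x,\ldots,x)\neq0$ for some $x\in V^{*}$, or equivalently, if its image in $\Sym^{k}(V)$ is
nonzero. Let $\EC(H,V)$ be the set of all $k\geq1$ such that some effective tensor in $V^{\otimes k}$
spans an $H$-stable line. Thus $d(H,V)\leq k$ for all $k\in\EC(H,V)$, and
$\EC(H,U)\subseteq\EC(H,V)$ for every submodule $U$ of $V$.

\begin{lemma}\label{tensor}
{\rm (i)} The set $\EC(H,V)$ is closed under addition.

{\rm (ii)} Let $H_{j}\leq GL(W_{j})$ and $k\in\EC(H_{j},W_{j})$ for $1\leq j\leq s$. Then, for all
$t_{1},\ldots,t_{s}\geq1$,
$$k\in\EC\Big(\bigotimes_{j}(H_{j}\wr\SSS_{t_{j}}),\ \bigotimes_{j}W_{j}^{\otimes t_{j}}\Big).$$
\end{lemma}

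\begin{proof}
(i) If $\tau$ and $\tau'$ are effective then so is $\tau\otimes\tau'$, since $\Sym(V)$ is a domain.

(ii) Choose $H_{j}$-semi-invariant tensors $\tau_{j}\in W_{j}^{\otimes k}$ and $x_{j}\in W_{j}^{*}$
with $\tau_{j}(x_{j},\ldots,x_{j})\neq0$. After regrouping the factors,
$\tau=\bigotimes_{j}\tau_{j}^{\otimes t_{j}}$ lies in the $k$-th tensor power of
$\bigotimes_{j}W_{j}^{\otimes t_{j}}$. It is semi-invariant under each copy of $H_{j}$, and fixed by
each $\SSS_{t_{j}}$. For $x=\bigotimes_{j}x_{j}^{\otimes t_{j}}$ we have
$\tau(x,\ldots,x)=\prod_{j}\tau_{j}(x_{j},\ldots,x_{j})^{t_{j}}\neq0$.
\end{proof}

We now give three constructions. The first is the usual interpolation along a regular orbit.

\begin{lemma}\label{small}
If the image of $G\leq GL(V)$ in $PGL(V)$ has finite order $N$, then $N\in\EC(G,V)$.
\end{lemma}

\begin{proof}
Let $Z=G\cap\FB$, with transversal $g_{1}=1,g_{2},\ldots,g_{N}$. The transfer $\chi:G\to Z\leq\FB$
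satisfies $\chi(z)=z^{N}$ for $z\in Z$. Choose a nonzero $x\in V^{*}$ that is not an eigenvector of any
$g_{i}$ with $i>1$. Then choose $v_{1},\ldots,v_{N}\in V$ such that $x(v_{i})\neq0$ for all $i$, and
$x(g_{i}v_{i})=0$ for $i>1$. The tensor
$$\tau=\sum_{i}\chi(g_{i})^{-1}g_{i}(v_{1}\otimes\cdots\otimes v_{N})$$
is $G$-semi-invariant, and $\tau(x,\ldots,x)=\prod_{i}x(v_{i})\neq0$.
\end{proof}

\begin{lemma}\label{abel}
Let $V$ be a module for a finite group $H$, and let $A\lhd H$ be an abelian $r$-subgroup that acts
faithfully. Assume that $C_{H}(A)=Z\times R$, where $Z$ acts by scalars and $R$ is an $r$-group of
exponent $y$. Set $s=\max\{1,\log_{2}|A|\}$. Then $\EC(H,V)$ contains a multiple of $y$ that is at most
$|Z|ys^{2}$.
\end{lemma}

\begin{proof}
We first show that every $R$-module $U$ has an effective $R$-invariant tensor of degree $y$. We may
take $U$ simple. Since $r\neq p$, it is induced from a line $\FF u$ for a subgroup $R_{1}$, and
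$R_{1}$ fixes $u^{\otimes y}$. The tensor $\sum_{g\in R/R_{1}}(gu)^{\otimes y}$ is invariant. It is
effective because the vectors $gu$ are linearly independent.

Write $V=\bigoplus_{\lam}V_{\lam}$ as the sum of the weight spaces of $A$. The weights generate
$\mathrm{Hom}(A,\FB)$, so this group is generated by distinct weights $\lam_{1},\ldots,\lam_{m}$ with
$1\leq m\leq s$. Choose effective $R$-invariant tensors $\tau_{i}\in V_{\lam_{i}}^{\otimes y}$, and put
$\tau=\bigotimes_{i=1}^{m}\tau_{i}^{\otimes i|Z|}$. This tensor is fixed by $C_{H}(A)$, and its degree
is $|Z|y\,m(m+1)/2\leq|Z|ys^{2}$.

The image of $\tau$ in $\Sym(V)=\bigotimes_{\lam}\Sym(V_{\lam})$ is nonzero and multihomogeneous. It
has degree $i|Z|y$ in $V_{\lam_{i}}$, and degree $0$ in the other weight spaces. An element of $H$ that
preserves this multidegree fixes every $\lam_{i}$, and therefore centralizes $A$. Hence the
$H$-invariant tensor $\sum_{h\in H/C_{H}(A)}h\tau$ is effective.
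\end{proof}

The last construction is the pairing of eigenspaces used in \cite[\S6]{GT}.

\begin{lemma}\label{dual}
Let $U$ be a self-dual $K$-module, and let $g\in K$ be an element of odd prime order $r\neq p$ that acts
nontrivially. Then $2\in\EC(C_{K}(g),U)$.
\end{lemma}

\begin{proof}
An isomorphism $U^{*}\to U$ is an invariant tensor in $U\otimes U$. For each eigenvalue $\omega$ of
$g$, its component in the product of eigenspaces $U_{\omega}\otimes U_{\omega^{-1}}$ is nonzero and
$C_{K}(g)$-invariant. If $\omega\neq1$, then $\omega\neq\omega^{-1}$, and
$U_{\omega}\otimes U_{\omega^{-1}}$ maps injectively to $\Sym^{2}(U)$.
\end{proof}

\section{The defining characteristic case}
For $T>0$, define $b_{T}(G)$ in the same way as $b(G)$, but using only the composition factors
$S\in\Lie(p)$ with $|S|>T$. The main result of this section bounds the growth of $b_{T}$ on passing to
a subgroup.

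\begin{propo}\label{sub}
There is an absolute constant $T_{0}$ such that $b_{T}(K)\leq(G:K)\cdot b_{T}(G)$ for all
$T\geq T_{0}$ and all finite groups $K\leq G$.
\end{propo}

\begin{proof}
We take $T_{0}$ larger than the order of every sporadic group, of the Tits group, and of every simple
group with an exceptional Schur multiplier. We also require that no group in $\Lie(p)$ of order
greater than $T_{0}$ is alternating or of Lie type in another characteristic. Finitely many further
lower bounds on $T_{0}$ appear below.

1) We use induction on $|G|$. Both sides of the inequality are multiplicative along a normal subgroup
of $G$, so we may assume that $G$ is nonabelian simple. We may also assume that $|G|>T$ and $K<G$. By
the induction hypothesis for a maximal subgroup containing $K$, it suffices to treat the case where
$K$ is maximal.

Let $n_{p}(X)$ be the number of Sylow $p$-subgroups of $X$. Then $n_{p}(K)\leq n_{p}(G)$, and
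$n_{p}(N)n_{p}(K/N)\leq n_{p}(K)$ for $N\lhd K$. So if $G\in\Lie(p)$, then
$b_{T}(K)\leq n_{p}(K)\leq n_{p}(G)=b_{T}(G)$.

2) Let $G\notin\Lie(p)$. If $|K|^{2}\leq|G|$, then $b_{T}(K)\leq|K|\leq(G:K)$. So we assume that
$|K|^{2}>|G|$, and show that $b_{T}(K)=1$.

Suppose $G=\AAA_{m}$, so that $m$ is large. A proper primitive subgroup has order less than $4^{m}$ by
\cite{PS}. Hence $K$ is a maximal intransitive or imprimitive subgroup, and its composition factors
are cyclic or alternating.

Suppose $G$ is classical of characteristic $r$, with natural module $\FF_{q}^{m}$, where $m$ exceeds a
suitable absolute constant. Then $|G|>q^{6m}$, and so $|K|>q^{3m}$. By \cite{Li}, such a maximal
subgroup either has alternating socle or lies in one of Aschbacher's classes
$\mathcal{C}_{1},\ldots,\mathcal{C}_{8}$. The members of $\mathcal{C}_{6}$ have order at most
$m^{2\log_{2}m+3}<q^{3m}$. In the other classes, every composition factor is cyclic, alternating, or in
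$\Lie(r)$, see \cite[Chap. 4]{KlL}.

In all remaining cases $G$ embeds in $GL_{m_{1}}(\overline{\FF}_{r})$ for an absolute constant
$m_{1}$. By \cite[Thm. 0.2]{LP}, each nonabelian composition factor of $K$ then lies in $\Lie(r)$ or has
order bounded in terms of $m_{1}$. Thus $b_{T}(K)=1$ in every case, once $T_{0}$ is large enough.
\end{proof}

\begin{lemma}\label{line}
In Lemma \ref{red}{\rm (ii)}, assume that $S\in\Lie(p)$ and $|S|>T_{0}$. Then the normalizer in $G$ of a
Sylow $p$-subgroup of $M/\FB$ has index $b(S)^{t}$ in $G$, and it stabilizes a line of $V$.
\end{lemma}

\begin{proof}
The index is the number of Sylow $p$-subgroups of $S^{t}$. The group $L$ is a quotient of a simply
connected group of Lie type in characteristic $p$. So a Sylow $p$-subgroup of $L$ has a
one-dimensional fixed space on the simple module $W$, see \cite[\S2.8]{GLS}. The same follows for $M'$
acting on $W^{\otimes t}$. Finally, the Sylow $p$-subgroups of $M'$ correspond bijectively to those of
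$M/\FB$.
\end{proof}

\section{Normalizers of extraspecial groups}
Weight enumerators of self-dual codes are well known to give invariants of Clifford groups, see
\cite{NRS}. We need this fact for tensors and in characteristic $p$, so we include a proof.

\begin{theor}\label{extra}
Let $\FB\leq M\leq GL(W)$ be irreducible, with $M/\FB$ a finite elementary abelian $r$-group. Set
$M_{0}=\{g\in M\mid g^{r}=1\}$ if $r$ is odd, and $M_{0}=\{g\in M\mid g^{4}=1\}$ if $r=2$. Then there is
an effective tensor in $W^{\otimes4r}$ that is semi-invariant under $N_{GL(W)}(M)$ and fixed by
$M_{0}$.
\end{theor}

\begin{proof}
The commutator form on $M/\FB$ is nondegenerate by Schur's Lemma. Let $\omega\in\FF$ be a primitive
$r$-th root of unity. A symplectic basis of $M/\FB$ gives a basis $(e_{a})_{a\in\FF_{r}^{m}}$ of $W$ such
that $M$ consists of the scalar multiples of the operators $X_{u}Z_{w}$, where
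$$X_{u}e_{a}=e_{a+u},\qquad Z_{w}e_{a}=\omega^{w\cdot a}e_{a}\qquad(u,w\in\FF_{r}^{m}).$$
The elements of $M_{0}$ are the $\zeta X_{u}Z_{w}$ with $\zeta^{r}=1$, resp. $\zeta^{4}=1$.

Put $k=4r$. Choose a subspace $C=C^{\perp}$ of $\FF_{r}^{k}$ that contains $(1,\ldots,1)$. For odd $r$
this is possible because the standard form is split and $(1,\ldots,1)$ is isotropic. For $r=2$ we take
the extended Hamming code, all of whose weights are divisible by $4$. Define
$$\tau=\sum e_{a_{1}}\otimes\cdots\otimes e_{a_{k}},$$
where the sum runs over the $m\times k$ matrices $(a_{1},\ldots,a_{k})$ with all rows in $C$. The
coefficient of $e_{0}^{\otimes k}$ in $\tau$ is $1$, so $\tau$ is effective.

For $g=\zeta X_{u}Z_{w}\in M_{0}$ and $c\in C$, with entries taken in $\{0,\ldots,r-1\}$, put
$$g^{c}=g^{c_{1}}\otimes\cdots\otimes g^{c_{k}}
 =\zeta^{\sum c_{i}}\,\omega^{(u\cdot w)\sum c_{i}(c_{i}-1)/2}\,\bigotimes_{i}X_{c_{i}u}Z_{c_{i}w}.$$
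The scalar here equals $1$. For odd $r$ this holds because $\sum c_{i}\equiv\sum c_{i}^{2}\equiv0$
modulo $r$, and for $r=2$ because $4$ divides $\sum c_{i}$. A tensor is fixed by all
$\bigotimes_{i}Z_{c_{i}w}$ exactly when it is supported on the matrices with rows in $C^{\perp}=C$. The
operators $\bigotimes_{i}X_{c_{i}u}$ generate a group that permutes these matrices transitively. Hence
$\FF\tau$ is the common fixed space of all the $g^{c}$. The group $N_{GL(W)}(M)$ normalizes $M_{0}$, so it
permutes the operators $g^{c}$ and stabilizes $\FF\tau$. Taking $c=(1,\ldots,1)$ shows that $M_{0}$ fixes
$\tau$.
\end{proof}

\section{The cross characteristic case}
In this section $L$ is the group of fixed points of a Steinberg endomorphism of a simple, simply
connected algebraic group of rank $\rho$ in characteristic $r\neq p$. For an $L$-module $V$, define
$$c(L,V)=\min\{(L:H)\cdot k\mid H\leq L,\ k\in\EC(H,V),\ 4r\mbox{ divides }k\}.$$
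Taking $H=1$ gives $c(L,V)\leq4r|L|$. If $\dim V=1$, then $c(L,V)=4r$. We will prove:

\begin{theor}\label{cross}
For each $\eps>0$ there is a constant $K_{\eps}\geq1$ such that $c(L,V)\leq K_{\eps}n^{2+\eps}$ for all
$L$ as above and all simple $L$-modules $V$ of dimension $n>1$.
\end{theor}

We use induction on $|L|$. The arguments below apply when $|L|$ exceeds a bound that depends only on
$\eps$, and not on $K_{\eps}$. The finitely many smaller groups are covered by the choice of $K_{\eps}$.
In particular we may assume that $L$ is quasisimple, so that every $r$-subgroup of $L$ is faithful on
$V$. Every family of groups of Lie type appears in Table I or Table II.

\subsection{Subgroups with a large abelian normal subgroup.}
For the groups in Table I we apply Lemma \ref{abel} to the indicated subgroup $H$. Here $P$ is a
maximal parabolic subgroup with a Levi factor of the stated type. The last two columns give an upper
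bound for $(L:H)$ and a lower bound for $n$, each up to an absolute constant factor. The lower bounds
are those of Landazuri and Seitz \cite{LS} and their improvements, as recorded in \cite{T1}.

\begin{center}
\medskip
{\sc Table I.}\\[2mm]
\begin{tabular}{|l|l|c|c|}\hline
$L$ & $H$ & $(L:H)$ & $n$\\ \hline\hline
$SL_{m}(q)$, $m\geq2$ & stabilizer of a point & $q^{m-1}$ & $q^{m-1}$\\
$Spin^{(\pm)}_{m}(q)$, $m\geq7$ & stabilizer of a singular point & $q^{m-2}$ & $q^{m-3}$\\
$Sp_{2m}(q)$, $m\geq2$, $r=2$ & stabilizer of a point & $q^{2m-1}$ & $q^{2m-1}$\\
$E_{6}(q)$ & $P$, type $D_{5}$ & $q^{16}$ & $q^{11}$\\
$E_{7}(q)$ & $P$, type $E_{6}$ & $q^{27}$ & $q^{17}$\\ \hline
$F_{4}(q)$, $r=2$ & $O^{2'}(P)$, type $C_{3}$ & $q^{16}$ & $q^{11}$\\
${}^{2}F_{4}(q)$ & $O^{2'}(P)$, type ${}^{2}B_{2}$ & $q^{11}$ & $q^{11/2}$\\ \hline
$G_{2}(q)$, $r=3$ & Sylow $r$-subgroup & $q^{8}$ & $q^{4}$\\
${}^{2}B_{2}(q)$ & Sylow $r$-subgroup & $q^{3}$ & $q^{3/2}$\\
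${}^{2}G_{2}(q)$ & Sylow $r$-subgroup & $q^{4}$ & $q^{2}$\\ \hline
\end{tabular}
\medskip
\end{center}

In the first five rows $A=O_{r}(H)$ is elementary abelian, and $C_{H}(A)=Z(L)\times A$ by
\cite[Thm. 2.6.5]{GLS}. Thus $y=r\leq q$. In the last three rows we take $A=1$.

In the two middle rows $H$ is an extension of $O_{2}(H)$ by the simple group $Sp_{6}(q)$, resp.
${}^{2}B_{2}(q)$. Recall that the root subgroups of two orthogonal short roots of $F_{4}$ commute in
characteristic $2$. For $F_{4}(q)$, let $A$ be generated by the highest root subgroup and the six short
root subgroups in $O_{2}(H)$. For ${}^{2}F_{4}(q)$, consider the ten positive roots of $F_{4}$ that
involve both end nodes of the Dynkin diagram. If the sum of two of them is a root, then they are
orthogonal and short. So their root subgroups generate an abelian group, and we let $A$ be its group
of fixed points. In both cases $A$ is an abelian normal subgroup of $H$. The Weyl group of the simple
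Levi factor permutes the root subgroups in $A$ nontrivially, so $C_{H}(A)$ is a $2$-group. In the last
five rows the exponent $y$ is at most $32$.

In every row, therefore, $(L:H)\cdot y=O(n^{2})$, $|Z(L)|=O(\log n)$, and $\log|A|=O(\log n)$. Multiply
the degree given by Lemma \ref{abel} by $4$, to make it divisible by $4r$. We obtain
$$c(L,V)=O(n^{2}\log^{3}n),$$
which proves Theorem \ref{cross} for these groups.

\subsection{Long-root parabolic subgroups.}
Now let $L$ be one of the groups in Table II. Let $Z$ be the long-root subgroup of order $q$ that
belongs to the highest root $\alpha$. Put $P=N_{L}(Z)$ and $Q=O_{r}(P)$, and let $L_{1}$ be the subgroup
generated by the $r$-elements of a Levi factor of $P$. We use the following standard facts, see
\cite{CKS}, \cite{LS}, and \cite[\S4.1]{GT}.

The group $Q$ has order $qe^{2}$, its center is $Z$, and $Q/Z$ is elementary abelian. We have $[x,Q]=Z$
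for all $x\in Q\setminus Z$. The exponent of $Q$ is $r$ for odd $r$, and $4$ for $r=2$. The group $L_{1}$
centralizes $Z$, and $(L:P)=O(qe^{2})$.

\begin{center}
\medskip
{\sc Table II.}\\[2mm]
\begin{tabular}{|l|l|c|}\hline
$L$ & $L_{1}$ & $e$\\ \hline\hline
$Sp_{2m}(q)$, $m\geq2$, $r\neq2$ & $Sp_{2m-2}(q)$ & $q^{m-1}$\\
$SU_{m}(q)$, $m\geq3$ & $SU_{m-2}(q)$ & $q^{m-2}$\\
$G_{2}(q)$, $r\neq3$ & $SL_{2}(q)$ & $q^{2}$\\
${}^{3}D_{4}(q)$ & $SL_{2}(q^{3})$ & $q^{4}$\\
$F_{4}(q)$, $r\neq2$ & $Sp_{6}(q)$ & $q^{7}$\\
${}^{2}E_{6}(q)$ & $SU_{6}(q)$ & $q^{10}$\\
$E_{8}(q)$ & $E_{7}(q)$ & $q^{28}$\\ \hline
\end{tabular}
\medskip
\end{center}

The group $L_{1}$ is again of simply connected type, or trivial. As $|L|$ is large, $L_{1}$ is perfect
and has trivial Schur multiplier.

\smallskip
1) There is a cyclic subgroup $D\leq P$ that centralizes $L_{1}$, such that $(P:QL_{1}D)\leq\rho$ and
every $D$-orbit on the nontrivial characters of $Z$ has length at least $(q-1)/\rho$.

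Indeed, if $L$ is not unitary we take $D=\{\alpha^{\vee}(a)\mid a\in\FF_{q}^{\times}\}$. Here
$\alpha^{\vee}(a)$ acts on $Z$ as multiplication by $a^{2}$, and the index is at most $2$. For
$L=SU_{m}(q)$ we take
$$D=\{\mathrm{diag}(a^{m-2},a^{q-1},\ldots,a^{q-1},a^{-q(m-2)})\mid a\in\FF_{q^{2}}^{\times}\}.$$
This element acts on $Z$ as multiplication by $a^{(m-2)(q+1)}$, and the index is at most $m-2$.

\smallskip
2) Choose a nontrivial character $\lam$ of $Z$ whose weight space $V_{\lam}$ is nonzero. Let
$D_{0}=\langle z\rangle$ be the stabilizer of $\lam$ in $D$. The group $Q/\mathrm{Ker}(\lam)$ is
extraspecial, so there is a unique simple $Q$-module $W$ over $\lam$, and $\dim W=e$. Hence
$V_{\lam}=W\otimes B$, with $Q$ acting on the first factor only. Every $g\in L_{1}D_{0}$ acts as
$g_{W}\otimes g_{B}$, where $g_{W}$ normalizes the image of $Q$.

Since $L_{1}$ has trivial multiplier, we can arrange that $g\mapsto g_{B}$ is a representation of
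$L_{1}$. The operator $z_{B}$ commutes with this representation up to a linear character of $L_{1}$, and
that character is trivial. So an eigenspace of $z_{B}$ contains a simple $L_{1}$-submodule $B_{0}$, of
dimension $n_{0}$ say. Counting the $D$-conjugates of $V_{\lam}$ gives
\begin{equation}\label{gain}
 n\geq\frac{qe}{2\rho}\cdot n_{0}.
\end{equation}

\smallskip
3) Choose $H_{1}\leq L_{1}$ and $k$ that attain $c(L_{1},B_{0})$, and an effective $H_{1}$-semi-invariant
tensor $\tau_{B}\in B_{0}^{\otimes k}$. Since $4r$ divides $k$, a tensor power of the tensor in Theorem
\ref{extra} gives an effective $\tau_{W}\in W^{\otimes k}$. It is fixed by $Q$ and semi-invariant under
all the $g_{W}$. As in Lemma \ref{tensor}(ii), the tensor
$\tau=\tau_{W}\otimes\tau_{B}\in V_{\lam}^{\otimes k}$ is effective. It is semi-invariant under
$H_{0}=QH_{1}D_{0}$, with a character $\psi$ that is trivial on $Q$.

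Put $H=QH_{1}D$. Then $H/QH_{1}'$ is abelian and $\psi$ is trivial on $QH_{1}'$. So $\psi$ extends to
$H$, and
$$\sum_{g\in H/H_{0}}\psi(g)^{-1}g\tau$$
is $H$-semi-invariant. As $H_{0}$ is the stabilizer of $\lam$ in $H$, the summands lie in the spaces
$V_{\mu}^{\otimes k}$ for distinct weights $\mu$. The sum is therefore effective, and
\begin{equation}\label{cost}
 c(L,V)\leq(L:H)\cdot k\leq(L:P)\cdot\rho\cdot c(L_{1},B_{0}).
\end{equation}

\smallskip
4) If $n_{0}=1$ then $c(L_{1},B_{0})=4r$, and otherwise the induction hypothesis applies. In both cases
$c(L_{1},B_{0})\leq4qK_{\eps}n_{0}^{2+\eps}$. By (\ref{cost}), there is an absolute constant $c_{0}$ with
$$c(L,V)\leq c_{0}\rho(qe)^{2}\cdot K_{\eps}n_{0}^{2+\eps}.$$
Now $\rho=O(\log qe)$, and $qe\to\infty$ as $|L|\to\infty$. Hence
$c_{0}\rho(qe)^{2}\leq(qe/2\rho)^{2+\eps}$ once $|L|$ is large in terms of $\eps$. Together with
(\ref{gain}), this gives $c(L,V)\leq K_{\eps}n^{2+\eps}$, and Theorem \ref{cross} follows.
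\hfill$\Box$

\section{Alternating groups and their covers}

\begin{theor}\label{alt}
There is an absolute constant $m_{0}$ with the following property. Let $L$ be the double cover of
$\AAA_{m}$, $m\geq m_{0}$, and let $V$ be a simple $L$-module of dimension $n>1$. Then $2\in\EC(H,V)$ for
some subgroup $H$ of index at most $n^{2}$ in $L$.
\end{theor}

\begin{proof}
Let $Y$ be the inverse image in $L$ of the stabilizer of $\{m-1,m\}$, so that $Y/Z(L)\cong\SSS_{m-2}$.
Let $Y_{0}<Y$ be the inverse image of $\AAA_{m-2}$, and let $U$ be a simple $Y$-submodule of $V$. Since
$n\geq m-2$, see \cite[\S5.3]{KlL}, we have $(L:Y)\leq n^{2}$. Recall that every simple module of a
symmetric group carries a nondegenerate invariant symmetric bilinear form.

\smallskip
Case 1: $p$ is odd and $Z(L)$ acts trivially. Then $Y$ fixes a nonzero symmetric tensor in $U\otimes U$.
This tensor is effective because $p\neq2$, so we take $H=Y$.

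\smallskip
Case 2: $p$ is odd and $V$ is faithful. The inverse images of $\lfloor m/4\rfloor$ Klein four-groups
with disjoint supports form a central product of quaternion groups. Hence
$n\geq2^{\lfloor m/4\rfloor}$. Every element of $Y_{0}$ is $Y$-conjugate to its inverse, by
\cite[Lem. 6.2]{GT}. So the semisimple $Y_{0}$-module $U$ has a real Brauer character and is self-dual.
Apply Lemma \ref{dual} to a lift $g\in Y_{0}$ of odd order of a $3$-cycle, or of a $5$-cycle if $p=3$.
The subgroup $H=C_{Y_{0}}(g)$ has index at most $m^{7}\leq n^{2}$ in $L$.

\smallskip
Case 3: $p=2$ and $n\geq m^{3}/2$. Here $Z(L)$ acts trivially, so $U$ is self-dual. If $\dim U=1$, take
$H=Y$. Otherwise apply Lemma \ref{dual} to a lift $g\in Y_{0}$ of order $3$ of a $3$-cycle. The subgroup
$H=C_{Y_{0}}(g)$ has index at most $m^{5}\leq n^{2}$ in $L$.

\smallskip
Case 4: $p=2$ and $n<m^{3}/2$. Then $V$ occurs in the restriction of a simple $\SSS_{m}$-module
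$D^{\mu}$ of dimension less than $m^{3}$. We use two results of James \cite{J}, for fixed $s$ and large
$m$: if $\dim D^{\mu}\leq m^{s}$ then $\mu_{1}\geq m-s$, and if $\mu_{1}=m-s$ then $\dim D^{\mu}$ has order
of magnitude $m^{s}$. By the first, $\mu_{1}\geq m-3$. By \cite[Thm. 1.1]{B}, the module $D^{\mu}$ can
split over $\AAA_{m}$ only if $\mu_{1}-\mu_{2}\leq2$. Thus $V$ is the restriction of $D^{\mu}$, and it is
self-dual.

If $\mu_{1}\leq m-2$, apply Lemma \ref{dual} to $V$ and a lift $g$ of order $3$ of a $3$-cycle. The
subgroup $H=C_{L}(g)$ has index at most $m^{3}\leq n^{2}$, by the second result of James. If
$\mu=(m-1,1)$, then $V$ is the heart of the natural permutation module. The image of $e_{m-1}+e_{m}$ is
a nonzero vector fixed by $Y$, and we take $H=Y$.
\end{proof}

\section{Proofs of the main results}

\begin{propo}\label{prim}
Let $\eps>0$, and let $T$ be sufficiently large in terms of $\eps$. Then there is a constant
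$k_{0}=k_{0}(T)$ such that
$$d(G,V)\leq k_{0}\cdot b_{T}(G)\cdot(\dim V)^{2+\eps}$$
for every finite group $G$ and every simple primitive $G$-module $V$.
\end{propo}

\begin{proof}
1) We first choose $T\geq T_{0}$. Let $L<GL(W)$ be irreducible and quasisimple, with
$S=L/Z(L)\notin\Lie(p)$ and $|S|>T$. Put $w=\dim W$ and $N=N_{GL(W)}(L)$. Then $L$ is a quotient of one of
the groups in Theorems \ref{cross} and \ref{alt}, and $(N:\FB L)\leq|\Out(S)|$. By \cite{LS} and
\cite[\S5.3]{KlL}, we have $|\Out(S)|=O(\log^{2}w)$, and $w\to\infty$ as $|S|\to\infty$, uniformly in $p$.
So for large $T$ we have $K_{\eps/2}\cdot|\Out(S)|\leq w^{\eps/2}$. The two theorems then give a subgroup
$H$ with $\FB\leq H\leq N$, and an integer $k\in\EC(H,W)$, such that
\begin{equation}\label{factor}
 (N:H)\cdot k\leq w^{2+\eps}.
\end{equation}
Let $k_{0}$ be a common multiple of $24$ and of the numbers $|\Aut(S)|$, where $S$ runs over the simple
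groups of order at most $T$.

\smallskip
2) We may assume that $\dim V>1$. Write $V=V_{1}\otimes\cdots\otimes V_{s}$, where $G$ acts through
$\bigotimes_{i}GL(V_{i})$, all $\dim V_{i}>1$, and $s$ is maximal. Let $G_{i}\leq GL(V_{i})$ be the full
inverse image of the image of $G$ in $PGL(V_{i})$, and let $K_{i}$ be the kernel of $G\to PGL(V_{i})$.
Each $V_{i}$ is irreducible, primitive, and tensor indecomposable for $G_{i}$, so Lemma \ref{red}
applies. Let $I$ be the set of those $i$ for which conclusion (ii) holds with $S\in\Lie(p)$ and $|S|>T$.

For $i\in I$, the socle of $G/K_{i}$ is a chief factor of $G$ with centralizer $K_{i}$. Choose a Sylow
$p$-subgroup of this socle, making the same choice whenever two of the $K_{i}$ coincide. Let $G_{0}$ be
the intersection of the normalizers in $G$ of the chosen subgroups. Chief factors with different
centralizers occur at different places in a chief series of $G$. By Lemma \ref{line}, it follows that
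$(G:G_{0})\leq b_{T}(G)$, and that $G_{0}$ stabilizes a line in $\bigotimes_{i\in I}V_{i}$.

\smallskip
3) For each $j\notin I$, Lemma \ref{red} gives $V_{j}=W_{j}^{\otimes t_{j}}$ and
$G_{j}\leq N_{j}\wr\SSS_{t_{j}}$. In case (i) we take $t_{j}=1$ and $N_{j}=N_{GL(V_{j})}(M)$. Put
$w_{j}=\dim W_{j}$. We define $H_{j}\leq N_{j}$ and $k_{j}$ as follows.

In case (i), put $H_{j}=N_{j}$. If $w_{j}\geq4$, put $k_{j}=4r\leq w_{j}^{2}$. If $w_{j}\leq3$, then $4r$
divides $24$, and we put $k_{j}=1$. In case (ii) with $|S|\leq T$, put $H_{j}=N_{j}$ and $k_{j}=1$; here
$|N_{j}/\FB|$ divides $k_{0}$. In case (ii) with $|S|>T$, take $H_{j}$ and $k_{j}$ as in (\ref{factor}).

In all cases $(N_{j}:H_{j})k_{j}\leq w_{j}^{2+\eps}$. By Theorem \ref{extra} and Lemmas \ref{small} and
\ref{tensor}(i), the integer $k=k_{0}\prod_{j\notin I}k_{j}$ lies in every $\EC(H_{j},W_{j})$. Let
$\Gamma=\bigotimes_{j\notin I}(N_{j}\wr\SSS_{t_{j}})$, acting on $V'=\bigotimes_{j\notin I}V_{j}$. (If there
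is no such $j$, then $V'=\FF$ and $\Gamma=\FB$.) Lemmas \ref{tensor}(ii) and \ref{norm} give
$$d(\Gamma,V')\leq k\prod_{j\notin I}(N_{j}:H_{j})^{t_{j}}
 \leq k_{0}\prod_{j\notin I}w_{j}^{(2+\eps)t_{j}}\leq k_{0}(\dim V)^{2+\eps}.$$
The tensor product of $V'$ with the line found in 2) is a $G_{0}$-submodule of $V$, on which $G_{0}$ acts
through $\Gamma$. One more application of Lemma \ref{norm} completes the proof.
\end{proof}

{\bf Proof of Theorems \ref{main} and \ref{general}.}
Take $T$ and $k_{0}$ as in Proposition \ref{prim}. A simple submodule of $V$ is induced from a simple
primitive module $U$ of some subgroup $K\leq G$, and $(G:K)\dim U\leq n$. By Lemma \ref{norm} and
Propositions \ref{prim} and \ref{sub},
\begin{equation}\label{final}
\begin{aligned}
 d(G,V)&\leq(G:K)\cdot k_{0}\,b_{T}(K)(\dim U)^{2+\eps}\\
 &\leq k_{0}\,b_{T}(G)(G:K)^{2}(\dim U)^{2+\eps}\leq k_{0}\,b_{T}(G)\,n^{2+\eps}.
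\end{aligned}
\end{equation}
Since $b_{T}(G)\leq b(G)$, this proves Theorem \ref{general}. Theorem \ref{main} is the case $b(G)=1$.
\hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{sylow}.}
Let $S\in\Lie(p)$ have rank $\rho$, field size $q$, and Weyl group $\mathcal{W}$. The Bruhat
decomposition gives $b(S)\leq|\mathcal{W}|\cdot|S|_{p}$. Here $\log|\mathcal{W}|=O(\rho\log2\rho)$, whereas
$\log|S|_{p}$ has order of magnitude $\rho^{2}\log q$. Hence $b(S)\leq|S|_{p}^{1+\eps}$ whenever $|S|$ is
large in terms of $\eps$. For large $T$ we therefore have $b_{T}(G)\leq|G|_{p}^{1+\eps}$, and the result
follows from (\ref{final}).
\hfill$\Box$

\end{document}
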